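\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\al}{\alpha}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Askey-Wilson functions for Dynkin diagrams]
{Bispectral Askey-Wilson functions for all finite and affine Dynkin diagrams}
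\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To every finite or affine Dynkin diagram with a positive integral subadditive
function $v$ we attach an explicit function $\Psi(z,y)$, a product of
determinants of $q$-integrals. We prove that $\Psi$ is self-dual and that it
diagonalizes two commutative algebras of $q$-difference operators, one acting
on $z$ and one on $y$. Each has $\sum_i(v_i-1)$ algebraically independent
generators, as many as there are variables. The multivariable Askey-Wilson
polynomials of Gasper and Rahman and the operators of Iliev correspond to the
diagram $A_d$ with $v=(2,\dots,2)$. In types $A$, $D$, $E_6$ and $E_7$ a
terminating version of $\Psi$ gives complete bispectral orthogonal systems, with
explicit positive weights and norms, on reverse plane partitions of minuscule
posets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

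The Askey-Wilson polynomials $p_n(x)$ of \cite{AW}, where
$x=\frac12(\zeta+\zeta^{-1})$, satisfy two spectral equations
\begin{equation}\label{1.1}
L^{\zeta}p_n(x)=\lambda_np_n(x),\qquad L^{n}p_n(x)=xp_n(x).
\end{equation}
Here $L^\zeta$ is a $q$-difference operator in $\zeta$ and $L^n$ is a
difference operator in $n$. In the language of Duistermaat and Gr\"unbaum
\cite{DG}, the polynomials are bispectral. The other families of the Askey
scheme inherit this property from them, and it is natural to ask what lies at
the top of such a scheme in several variables.

Two answers have been studied extensively. The polynomials of Macdonald \cite{M}
and Koornwinder \cite{K}, and their finite versions \cite{vDS}, belong to a
theory which works for every root system. The polynomials of Tratnik \cite{Tr}
and Gasper and Rahman \cite{GR1,GR2} are nested products of polynomials of one
variable. Their bispectrality was proved by Geronimo and Iliev \cite{GI} for
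$q=1$ and by Iliev \cite{I} in general. This second family and its relatives
have since been derived from tensor products of representations of
$U_q(\mathfrak{sl}_2)$, see for instance \cite{BC,GIV,GL}. To our knowledge, no
version of it for general root systems was known. Iliev also asked in \cite{I}
for a function of Baker-Akhiezer type which would explain the duality of these
polynomials geometrically, as the functions of Chalykh \cite{Ch} do in
Macdonald's theory.

In the present paper we show that the second family also belongs to a theory
which works for every root system. Take a Dynkin diagram of finite or affine
type, not necessarily simply laced, with vertices $1,\dots,d$ and Cartan matrix
$(c_{ij})$. Take positive integers $v_i$ with $\sum_jc_{ji}v_j\geq0$. We define
a function $\Psi(z,y)$ on a product of two tori of dimension $\sum_i(v_i-1)$,
with one explicit factor for each vertex. Our main result,
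Theorem~\ref{th4.2}, states that $\Psi$ diagonalizes a commutative algebra
$\cA_z$ of $q$-difference operators in $z$ and a commutative algebra $\cA_y$ of
$q$-difference operators in $y$, each with $\sum_i(v_i-1)$ algebraically
independent generators. The Gasper-Rahman polynomials are residues of $\Psi$
for the diagram $A_d$ with $v=(2,\dots,2)$. Our second result,
Theorem~\ref{th5.3}, gives the corresponding orthogonal systems of $q$-Racah
type. The discrete simplex which carries the polynomials of \cite{GR2} is
replaced by sets of reverse plane partitions of minuscule posets.

The factor of $\Psi$ at the vertex $i$ is a $q$-analog of the determinant of
periods of a hyperelliptic curve of genus $v_i-1$. The variables and the dual
variables play the role of its $2v_i$ branch points, and the duality permutes
these points. This answers the question of \cite{I} in the sense that it gives
an eigenfunction for generic complex values of the spectral parameters whose
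duality is evident. We do not characterize $\Psi$ by divisors on a spectral
variety; see \cite{vDK} for Baker-Akhiezer functions in one variable. We also
do not prove orthogonality for $E_8$, for multiply laced diagrams or for affine
diagrams.

Several ingredients come from earlier work. For one vertex and $v=2$ the
function $\Psi$ is a nonterminating solution of the Askey-Wilson equation, of
the kind studied in \cite{IR}. For one vertex and arbitrary $v$, the closest
work is that of Le Floch \cite{LF}. He proposed a hyperbolic analog of our
determinant as the kernel of S-duality in a gauge theory, proved shift
relations for it, and expected it to intertwine multiplication operators with
difference operators. He also noted that its parameters can become variables of
neighboring vertices. S-duality for simply laced diagrams was predicted in
\cite{KMV}. The terminating case with one vertex should be compared with
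Gustafson's Racah polynomials \cite{Gu}. Deformed hyperelliptic periods were
introduced by Smirnov \cite{Sm}, and related determinants appear in
\cite{IF,RS,TV}. In particular, \cite{RS} contains elliptic counterparts of the
two relations in Lemma~\ref{le2.1}. Our operators are built from those of
Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO}, see also \cite{FT}. The
passage from one vertex to the next is modeled on Lusztig's symmetries \cite{L}
and on reflection functors \cite{BGP}. The proofs below do not use results of
these papers.

The paper is organized as follows. In Section~\ref{se2} we define $\Psi$, prove
its contiguity relations and recover the Gasper-Rahman polynomials. In
Section~\ref{se3} we introduce algebras of $q$-difference operators and show
that the factors of $\Psi$ intertwine them. Bispectrality is proved in
Section~\ref{se4} and orthogonality in Section~\ref{se5}.

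\section{Multivariable Askey-Wilson functions}\label{se2}

\subsection{Notations and the theory for one vertex}\label{ss2.1}
We fix $q\in(0,1)$, put $h=q^{1/2}$, and use the usual notation for
$q$-shifted factorials and basic hypergeometric series. The operator $T_x$
replaces the variable $x$ by $qx$. The product of the entries of a list $z$ is
denoted by $\pr z$.

Let $N\geq1$, $z,y\in(\C^*)^N$ and $m\in(\C^*)^{2N}$. We call $(z,y,m)$
\emph{balanced} if $\pr z\pr y=\pr m$. We call it \emph{regular} if $N=1$, or
if none of the numbers $z_r/z_s$, $y_r/y_s$ $(r\neq s)$, $hz_r/m_a$, $hy_r/m_a$
lies in $q^{\Z}$. At a regular point we put
\begin{equation}\label{2.1}
W(t)=\frac{\prod_{r=1}^N(hz_rt,hy_rt;q)_\infty}
{\prod_{a=1}^{2N}(m_at;q)_\infty},\qquad
\gamma_r(\varphi)=\sum_{l\in\Z}\varphi\Big(\frac{q^l}{hz_r}\Big)
-\sum_{l\in\Z}\varphi\Big(\frac{q^l}{hy_r}\Big).
\end{equation}
For $\varphi=t^jW$ with $j\geq1$ the terms with $l\leq0$ vanish and both sums
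converge geometrically. At balanced points we define
\begin{equation}\label{2.2}
\Phi_q(z,y;m)=\det\big[\gamma_r(t^jW)\big]_{r,j=1}^{N-1},
\end{equation}
which equals $1$ if $N=1$. At all other points we put $\Phi_q=0$. The function
$\Phi=\Phi_q$ is symmetric in the entries of $m$, and
\begin{equation}\label{2.3}
\Phi(y,z;m)=(-1)^{N-1}\Phi(z,y;m).
\end{equation}
For $m=(z,y)$ the function $W$ is a $q$-analog of
$\prod_r\big((1-z_rt)(1-y_rt)\big)^{-1/2}$. This is the analogy with
hyperelliptic periods mentioned in the introduction.

To derive difference equations we need only two properties of the linear
functionals $\gamma_r$:
\begin{itemize}
\item[(i)] they do not change under $q$-shifts of $z$, $y$ and $m$;
\item[(ii)] $\gamma_r(F(t)-F(qt))=0$ whenever $F$ is obtained from $W$ by such
shifts.
\end{itemize}
Property (ii) holds because both sums in \eqref{2.1} telescope to $-F(0)$.

Let $u$ be an indeterminate and put
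\begin{gather*}
A_z(u)=\prod_{r=1}^N(u-z_r),\qquad
\ell_r(u)=\prod_{s\neq r}\frac{u-z_s}{z_r-z_s},\\
M(u)=\prod_{b=1}^{2N}(u-m_b/h),\qquad M_a(u)=\prod_{b\neq a}(u-m_b/h).
\end{gather*}
We define the operators
\begin{equation}\label{2.4}
\begin{gathered}
B_z(u)=\sum_r\ell_r(u)T_{z_r}^{-1},\qquad
C_z(u)=\sum_r\ell_r(u)\frac{M(z_r)}{z_r}T_{z_r},\\
G_{z,a}=\sum_r\frac{M_a(z_r)}{z_rA_z'(z_r)}T_{z_r},
\end{gathered}
\end{equation}
and use the subscript $y$ for the same expressions in $y$. Finally, $D_z(u)$ is
the quotient in the division of polynomials in $u$
\begin{equation}\label{2.5}
q^N\big(M(u)-uB_z(qu)C_z(u)\big)=A_z(qu)D_z(u)+(\text{terms of degree}<N).
\end{equation}

\begin{Lemma}\label{le2.1}
For $a=1,\dots,2N$ we have
\begin{subequations}\label{2.6}
\begin{align}
T_{m_a}\Phi&=B_z(hm_a)\Phi,\label{2.6a}\\
A_y(m_a/h)\,T_{m_a}^{-1}\Phi&=q^{N-1}(m_a/h)\,G_{z,a}\Phi.\label{2.6b}
\end{align}
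\end{subequations}
The same relations hold with $z$ and $y$ interchanged.
\end{Lemma}

\begin{proof}
Write $\Delta[\varphi]=\det[\gamma_r(t^j\varphi W)]_{r,j=1}^{N-1}$. Both sides
of \eqref{2.6a} vanish unless $\pr z\pr y=q\pr m$. In that case
$\pi(u)=\Delta[1-ut/h]$ is a polynomial of degree less than $N$ with
$\pi(z_r)=T_{z_r}^{-1}\Phi$ and $\pi(hm_a)=T_{m_a}\Phi$. Thus \eqref{2.6a} is
Lagrange's interpolation formula.

For \eqref{2.6b} we may assume that $q\pr z\pr y=\pr m$. If $N=1$, then
\eqref{2.6b} is equivalent to this assumption. Let $N\geq2$ and
$F=T_{m_a}^{-1}T_{y_1}^{-1}\cdots T_{y_N}^{-1}W$. Then $F(t)-F(qt)=g(t)W(t)$,
where
\[
g(t)=\frac{\prod_r(1-y_rt/h)}{1-m_at/q}
-\frac{\prod_{b\neq a}(1-m_bt)}{\prod_r(1-hz_rt)}.
\]
We have $g(0)=0$, and our assumption gives $g(t)=O(t^{N-2})$ at infinity.
Comparing residues, we find
\[
g(t)=\frac{h^NA_y(m_a/h)}{q^{N-1}m_a}\,\frac{t^{N-1}}{1-m_at/q}
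-h^{N-1}\sum_r\frac{M_a(z_r)}{z_rA_z'(z_r)}\,\frac{t^{N-1}}{1-hz_rt}+g_0(t),
\]
where $g_0$ is a linear combination of $t,\dots,t^{N-2}$. Consider the linear
functional
\[
\Lambda(\varphi)=\det\big[\gamma_r(tW),\dots,\gamma_r(t^{N-2}W),
\gamma_r(\varphi W)\big]_{r=1}^{N-1}.
\]
It vanishes on $g_0$, and on $g$ by (ii). Column operations show that
$\Lambda(t^{N-1}/(1-ut))=\Delta[1/(1-ut)]$. This equals $T_{m_a}^{-1}\Phi$ for
$u=m_a/q$ and $T_{z_r}\Phi$ for $u=hz_r$, and \eqref{2.6b} follows. Since $W$
is symmetric in $z$ and $y$, the same proof gives the last statement.
\end{proof}

\begin{Lemma}\label{le2.2}
We have
\begin{equation}\label{2.7}
B_z(u)\Phi=B_y(u)\Phi,\qquad C_z(u)\Phi=C_y(u)\Phi,\qquad
D_z(u)\Phi=A_y(u)\Phi.
\end{equation}
\end{Lemma}

\begin{proof}
By continuity we may assume that the $m_a$ are distinct. By \eqref{2.6a}, the
first relation holds at the $2N$ points $u=hm_a$, hence for all $u$. Now let
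$u=m_a/h$. Then $C_z(u)=-A_z(u)G_{z,a}$, so \eqref{2.6b} gives
\begin{equation}\label{2.8}
-uC_z(u)\Phi=q^{1-N}A_z(u)A_y(u)T_{m_a}^{-1}\Phi.
\end{equation}
The same formula holds for $C_y$, which proves the second relation.

From \eqref{2.4} we get $qB_z(qu)A_z(u)=A_z(qu)B_z(u)$. For $u=m_a/h$ we also
have $B_z(u)T_{m_a}^{-1}\Phi=\Phi$ by \eqref{2.6a}, and $M(u)=0$. Applying
$B_z(qu)$ to \eqref{2.8}, we see that
\[
q^N\big(M(u)-uB_z(qu)C_z(u)\big)\Phi=A_z(qu)A_y(u)\Phi
\]
at the $2N$ points $u=m_a/h$. Both sides are polynomials in $u$ of degree at
most $2N$ with the same coefficient of $u^{2N}$. They therefore coincide, and
division by $A_z(qu)$ gives the third relation.
\end{proof}

\subsection{Extension to Dynkin diagrams}\label{ss2.2}
Let $(c_{ij})_{i,j=1}^d$ be an indecomposable Cartan matrix of finite or affine
type, with the vertices numbered in any order. Choose positive integers
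$\epsilon_i$ with $\epsilon_ic_{ij}=\epsilon_jc_{ji}$, and put
$q_i=q^{\epsilon_i}$ and $h_i=q_i^{1/2}$. Thus
\begin{equation}\label{2.9}
q_i^{|c_{ij}|}=q_j^{|c_{ji}|}.
\end{equation}
Let $v_1,\dots,v_d$ be positive integers such that
\begin{equation}\label{2.10}
w_i=2v_i-\sum_{j\neq i}|c_{ji}|v_j\geq0\qquad\text{for all }i.
\end{equation}
Among indecomposable generalized Cartan matrices, such integers exist precisely
for the finite and affine types \cite[Theorem 4.3]{Kac}.

Let $\T=\prod_i(\C^*)^{v_i}$. We write its points as $p=(p_1,\dots,p_d)$ with
$p_i=(p_{i,1},\dots,p_{i,v_i})$. Take nonzero parameters $\beta_{i,a}$,
$1\leq a\leq w_i$. Let $m_i(p)$ be the list which consists of the $\beta_{i,a}$
and of the numbers
\begin{equation}\label{2.11}
p_{j,s}\,h_j^{|c_{ji}|+1-2l},\qquad j\neq i,\quad 1\leq s\leq v_j,\quad
1\leq l\leq|c_{ji}|.
\end{equation}
This list has $2v_i$ entries and does not depend on $p_i$. For $z,y\in\T$ put
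\[
p^{(k)}=(y_1,\dots,y_k,z_{k+1},\dots,z_d),\qquad 0\leq k\leq d.
\]

\begin{Definition}\label{de2.3}
Let $\cV$ be the set of triples $(z,y,\beta)$ such that
\begin{equation}\label{2.12}
\pr{z_k}\pr{y_k}=\pr{m_k(p^{(k)})}\qquad\text{for }k=1,\dots,d.
\end{equation}
The \emph{Askey-Wilson function} attached to $(c_{ij})$ and $v$ is the
meromorphic function on $\cV$ given by
\begin{equation}\label{2.13}
\Psi(z,y)=\prod_{k=1}^d\Phi_{q_k}\big(z_k,y_k;m_k(p^{(k)})\big).
\end{equation}
\end{Definition}

Equations \eqref{2.12} determine $\pr{y_1},\dots,\pr{y_d}$ successively from
$\beta$ and $\delta=(\pr{z_1},\dots,\pr{z_d})$. In the same way they determine
$\delta$ from $\beta$ and the $\pr{y_k}$. In particular, $\cV$ is a torus. We
regard $\beta$ and $\delta$ as the parameters of the family. Once they are
fixed, $z$ and $y$ range independently over two tori of dimension
$\sum_i(v_i-1)$. A point of $\cV$ is called regular if it is regular for each
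factor in \eqref{2.13}. Such points are dense.

Let $\tilde\Psi$ be the function defined by the reversed order of the vertices.
From \eqref{2.3} we obtain at once the duality
\begin{equation}\label{2.14}
\tilde\Psi(y,z)=(-1)^{\sum_i(v_i-1)}\Psi(z,y).
\end{equation}

\begin{Lemma}\label{le2.4}
The function $\Psi$ is not identically zero.
\end{Lemma}

\begin{proof}
It suffices to consider one factor $\Phi_{q_k}$ with $N=v_k\geq2$. The variables
$\beta$, $p^{(k-1)}$ and $y_{k,1},\dots,y_{k,N-1}$ are independent on $\cV$. We
drop the index $k$ from $q_k$, $h_k$, $z_k$, $y_k$ and $m_k$. Generically the
entries of $m$ are distinct, and each coset of $q^{\Z}$ contains at most two of
them, since $\gcd(c_{jk},c_{kj})\leq2$. We can therefore number them so that
$m_1,\dots,m_{N-1}$ lie in different cosets and $(m_a/m_r;q)_\infty\neq0$ for
$r<N$ and $a\neq r$. Let $z_r\to hm_r$ for all $r<N$, with the remaining
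variables generic. The only singular term of $\gamma_r(t^jW)$ is the one with
$t=h/z_r$, and it has a simple pole. Hence $\prod_{r<N}(1-hm_r/z_r)\,\Phi$
tends to a nonzero multiple of $\det[m_r^{-j}]\neq0$.
\end{proof}

\subsection{The Gasper-Rahman polynomials}\label{ss2.3}
For $n\in\N_0^d$ put $\nu_k=n_1+\dots+n_k$ and $\nu_0=0$. In the
parametrization of \cite{I}, the polynomials of \cite{GR1} are
\[
P_d(n;x;\al)=\prod_{k=1}^dp_{n_k}(x_k;a_k,b_k,c_k^+,c_k^-),
\]
where $x_k=\frac12(\zeta_k+\zeta_k^{-1})$, $\zeta_{d+1}=\al_{d+2}$ and
\[
a_k=\al_kq^{\nu_{k-1}},\qquad b_k=a_k/\al_0^2,\qquad
c_k^\pm=\al_{k+1}\zeta_{k+1}^{\pm1}/\al_k.
\]
Take the diagram $A_d$ in its natural order, with $q_k=q$ and $v_k=2$, and put
\[
z_k=\Big(\frac{h^k\zeta_k}{\al_k},\frac{h^k}{\al_k\zeta_k}\Big),\qquad
y_k=\Big(h^kq^{\nu_k}\tau_k,
\frac{h^{k+2}\al_0^2}{\al_{k+1}^2q^{\nu_k}\tau_k}\Big),\qquad\tau_0=1.
\]
As the four parameters $\beta$ we take the entries of $y_0$ and $z_{d+1}$. The
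$k$-th list is then $(y_{k-1},z_{k+1})$, and \eqref{2.12} holds.

\begin{Proposition}\label{pr2.5}
For generic $\al$ and $\zeta$ we have
\[
\lim_{\tau\to(1,\dots,1)}\ \prod_{k=1}^d\Big(1-\frac{\tau_{k-1}}{\tau_k}\Big)
\Psi(z,y)=\kappa_n\,
\Big(\frac{q\zeta_1}{\al_1},\frac{q}{\al_1\zeta_1};q\Big)_\infty P_d(n;x;\al),
\]
where $\kappa_n\neq0$ does not depend on $\zeta_1,\dots,\zeta_d$.
\end{Proposition}

\begin{proof}
Consider the $k$-th factor in the notation of Section~\ref{ss2.1}. Then
$\Phi=\gamma_1(tW)$ and $y_1=hm_1q^n\tau$, with $n=n_k$ and
$\tau=\tau_k/\tau_{k-1}$. The terms of \eqref{2.1} which are singular at
$\tau=1$ are those with $t=q^{-l}/(m_1\tau)$, $0\leq l\leq n$. Put
$R(t)=(hz_1t,hz_2t,hy_2t;q)_\infty/(m_2t,m_3t,m_4t;q)_\infty$. Then
$(1-1/\tau)\Phi$ tends to
\[
-\sum_{l=0}^n\frac{q^{-l}R(q^{-l}/m_1)}{m_1(q^{-l};q)_l(q;q)_{n-l}}
=-\frac{R(1/m_1)}{m_1(q;q)_n}\,
{}_4\phi_3\left[\begin{matrix}q^{-n},\frac{hm_1}{y_2},\frac{hm_1}{z_1},
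\frac{hm_1}{z_2}\\[2pt]
\frac{qm_1}{m_2},\frac{qm_1}{m_3},\frac{qm_1}{m_4}\end{matrix}\,;q,q\right].
\]
The upper parameters are $q^{-n}$, $a_kb_kc_k^+c_k^-q^{n-1}$ and
$a_k\zeta_k^{\mp1}$, and the lower ones are $a_kb_k$ and $a_kc_k^\mp$. The
series is thus $a_k^np_n/(a_kb_k,a_kc_k^+,a_kc_k^-;q)_n$. Now use
\[
(q/x;q)_\infty(x;q)_n=(-x)^nq^{n(n-1)/2}(q^{1-n}/x;q)_\infty
\]
with $x=a_kc_k^\pm$. Up to a nonzero factor independent of $\zeta$, the limit
becomes
\[
\frac{(q\zeta_k/a_k,\,q/(a_k\zeta_k);q)_\infty}
{(q\zeta_{k+1}/a_{k+1},\,q/(a_{k+1}\zeta_{k+1});q)_\infty}\,
p_{n_k}(x_k;a_k,b_k,c_k^+,c_k^-).
\]
The product of these fractions over $k$ telescopes.
\end{proof}

\section{$q$-Difference operators on $\T$}\label{se3}

\subsection{Basic definitions}\label{ss3.1}
Let $T_{i,r}$ multiply $p_{i,r}$ by $q_i$. We grade the difference operators on
$\T$ by $\Z^d$, giving $T_{i,r}$ the $i$-th basis vector as its degree.
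Operators of degree zero preserve all products $\pr{p_i}$.

Fix $k\in\{0,1,\dots,d\}$. Give the label $j$ to the entries \eqref{2.11} of
$m_i(p)$ and the label $*$ to the entries $\beta_{i,a}$. Order the labels by
\begin{equation}\label{3.1}
k+1\prec\dots\prec d\prec *\prec1\prec\dots\prec k.
\end{equation}
For a Laurent polynomial $f$ we define
\begin{subequations}\label{3.2}
\begin{align}
\sE^{(k)}_i[f]&=\sum_{r=1}^{v_i}f(p_{i,r})
\frac{\prod_{m\succ i}(p_{i,r}-m/h_i)}{\prod_{s\neq r}(p_{i,r}-p_{i,s})}\,
T_{i,r},\\
\sF^{(k)}_i[f]&=\sum_{r=1}^{v_i}f(p_{i,r})
\frac{\prod_{m\prec i}(p_{i,r}-h_im)}{\prod_{s\neq r}(p_{i,r}-p_{i,s})}\,
T_{i,r}^{-1}.
\end{align}
\end{subequations}
The products in the numerators run over the entries $m$ of $m_i(p)$ whose label
comes after $i$, respectively before $i$. Let $\cA^{(k)}$ be the algebra over
$\C[\beta^{\pm1}]$ generated by the operators \eqref{3.2} and by the Laurent
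polynomials which are symmetric in each group $p_i$.

On an orbit of the shifts we identify the operator $\sum_\nu c_\nu(p)T^\nu$
with the matrix whose entry in position $(p,T^\nu p)$ is $c_\nu(p)$. This matrix
has finitely many nonzero entries in each row and column. It can therefore be
multiplied on either side by an arbitrary matrix.

\subsection{Intertwining relations}\label{ss3.2}
We first return to the setting of Section~\ref{ss2.1}. Put
$V(y)=\prod_{r<s}(y_r-y_s)$. Starting from a regular point, let $K$ be the
matrix with rows indexed by the shifts of $(z,m)$, columns indexed by the shifts
of $(y,m)$, and entries
\[
K\big((z,m),(y,m')\big)=\delta_{m,m'}\,\Phi(z,y;m)V(y).
\]
Operators to the left of $K$ act on $(z,m)$, and operators to the right act on
$(y,m)$. Let
\[
\sF=\sum_r\frac1{A_z'(z_r)}T_{z_r}^{-1},\qquad
\sE=\sum_r\frac{M(z_r)}{z_rA_z'(z_r)}T_{z_r}
\]
be the leading coefficients of $B_z(u)$ and $C_z(u)$. Fix $a$ and $n\geq1$, and
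define operators $Y_l^\pm$ for $0\leq l\leq n$ by
\begin{subequations}\label{3.3}
\begin{align}
Y_0^-&=\prod_{l=0}^{n-1}A_z(q^{-l}m_a/h)\,T_{m_a}^{-n},&
Y_{l+1}^-&=\sF Y_l^--q^{l-n}Y_l^-\sF,\label{3.3a}\\
Y_0^+&=T_{m_a}^n,& Y_{l+1}^+&=q^l\,\sE Y_l^+-Y_l^+\sE.\label{3.3b}
\end{align}
\end{subequations}
We write $\doteq$ for equality up to a nonzero constant factor which does not
depend on the variables.

\begin{Lemma}\label{le3.1}
We have
\begin{subequations}\label{3.4}
\begin{gather}
KA_y(u)=D_z(u)K,\qquad K\pr y^{-1}=\pr z\pr m^{-1}K,\label{3.4a}\\
K\sum_r\frac1{A_y'(y_r)}T_{y_r}=\sF K,\qquad
K\sum_r\frac{\prod_b(y_r-hm_b)}{y_rA_y'(y_r)}T_{y_r}^{-1}=q^{2N-1}\sE K,
\label{3.4b}\\
KT_{m_a}^{-n}\doteq m_a^{-n}Y_n^-K,\qquad
K\prod_{l=0}^{n-1}A_y(hq^lm_a)\,T_{m_a}^n\doteq Y_n^+K.\label{3.4c}
\end{gather}
\end{subequations}
\end{Lemma}

\begin{proof}
Equations \eqref{3.4a} restate the third relation in \eqref{2.7} and the
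balancing condition. Since $V(y)/A_y'(y_r)$ does not depend on $y_r$, the matrix
$K\sum_rg(y_r)A_y'(y_r)^{-1}T_{y_r}^{\pm1}$ has the entries
\[
V(y)\sum_r\frac{g(q^{\mp1}y_r)}{A_y'(y_r)}\,T_{y_r}^{\mp1}\Phi.
\]
Hence \eqref{3.4b} follows from the leading coefficients of the first two
relations in \eqref{2.7}.

To prove \eqref{3.4c} we write $m$, $T$, $A$, $B$, $G$ for $m_a$, $T_{m_a}$,
$A_z$, $B_z$, $G_{z,a}$. Lemma~\ref{le2.1} says that $KT^{-1}=B(m/h)T^{-1}K$
and $KA_y(hm)T=q^{N-1}hm\,GTK$. Put $u_l=q^{-l}m/h$. Since $G$ commutes with
$T$, iteration gives
\begin{equation}\label{3.5}
\begin{aligned}
KT^{-n}&=B(u_0)\cdots B(u_{n-1})T^{-n}K,\\
K\prod_{l=0}^{n-1}A_y(hq^lm)\,T^n&\doteq m^nG^nT^nK.
\end{aligned}
\end{equation}

The operators $B(u)$ and $B(u')$ commute. Indeed, the coefficient of
$T_{z_r}^{-2}$ in their product is symmetric in $u,u'$. The coefficient of
$T_{z_r}^{-1}T_{z_s}^{-1}$ is a symmetric expression multiplied by
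\[
\frac{(u-z_s)(u'-z_r/q)}{(z_r-z_s)(z_s-z_r/q)}
+\frac{(u-z_r)(u'-z_s/q)}{(z_s-z_r)(z_r-z_s/q)},
\]
which is also symmetric. In particular, $\sF$ commutes with $B(u)$. Put
\[
X_l=A(u_0)\cdots A(u_{l-1})B(u_l)\cdots B(u_{n-1}).
\]
For $l\geq1$ the shift $T_{z_r}^{-1}$ multiplies $A(u_0)\cdots A(u_{l-1})$ by the
telescoping product
\[
\prod_{i<l}\frac{u_i-z_r/q}{u_i-z_r}
=q^{-l}+\frac{(1-q^{-l})u_{l-1}}{u_{l-1}-z_r}.
\]
It follows that $\sF X_l-q^{-l}X_l\sF=(1-q^{-l})u_{l-1}X_{l-1}$. By induction,
$Y_l^-\doteq m^lX_{n-l}T^{-n}$. For $l=n$, this and \eqref{3.5} give the first
relation in \eqref{3.4c}.

For the second, write $\sE=G'-(m/h)G$, where
$G'=\sum_rM_a(z_r)A'(z_r)^{-1}T_{z_r}$. Then $GG'=qG'G$. This is clear for the
coefficient of $T_{z_r}^2$. For the coefficient of $T_{z_r}T_{z_s}$ it holds
because
\[
\frac{z_r^{-1}-qz_s^{-1}}{(z_r-z_s)(z_s-qz_r)}=\frac1{z_rz_s(z_r-z_s)}
\]
is antisymmetric in $r,s$. Consequently
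\[
q^l\,\sE\,G^lT^n-G^lT^n\,\sE=(q^n-q^l)(m/h)\,G^{l+1}T^n.
\]
By induction, $Y_l^+\doteq m^lG^lT^n$ for $l\leq n$. Together with \eqref{3.5}
this completes the proof.
\end{proof}

Now fix a regular point of $\cV$, and let $\cO_k$ be the orbit of $p^{(k)}$
under the shifts $T_{i,r}$. By \eqref{2.9}, these shifts preserve regularity.
For $p\in\cO_{k-1}$ and $p'\in\cO_k$ put
\begin{equation}\label{3.6}
K_k(p,p')=\Phi_{q_k}\big(p_k,p_k';m_k(p)\big)\,V(p_k')
\prod_{i\neq k}\delta_{p_i,p_i'}.
\end{equation}

\begin{Proposition}\label{pr3.2}
Let $1\leq k\leq d$. For every $X\in\cA^{(k)}$ there is an operator
$X'\in\cA^{(k-1)}$, independent of the chosen regular point, such that
\[
K_kX=X'K_k.
\]
If $X$ has degree zero, then $X'$ can be chosen of degree zero.
\end{Proposition}

\begin{proof}
The operators $X$ for which $X'$ exists form an algebra, so it is enough to
consider generators. The vertex $k$ is first in the order \eqref{3.1} for
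$\cA^{(k-1)}$ and last in the order for $\cA^{(k)}$. The other labels are
ordered in the same way in both cases. We apply Lemma~\ref{le3.1} with base
$q_k$, $z=p_k$, $y=p_k'$ and $m=m_k(p)$. Then $\sF=\sF_k^{(k-1)}[1]$ and
$\sE=\sE_k^{(k-1)}[u^{-1}]$.

Symmetric Laurent polynomials in $p_i$ with $i\neq k$ commute with $K_k$. So do
the operators \eqref{3.2} when $i\neq k$ is not adjacent to $k$. Two cases
remain.

{\it Case 1: generators at the vertex $k$.\/} Since
\[
\ell_r(u)=\frac{A_z(u)-A_z(z_r)}{(u-z_r)A_z'(z_r)},
\]
the coefficients of $B_z(u)$ and $C_z(u)$ belong to $\cA^{(k-1)}$. So do those
of $M(u)$, and hence, by \eqref{2.5}, those of $D_z(u)$. Thus \eqref{3.4a}
provides $X'$ for all symmetric Laurent polynomials in the $k$-th group of
variables. Equations \eqref{3.4b} provide it for $\sE_k^{(k)}[1]$ and
$\sF_k^{(k)}[u^{-1}]$. All other operators \eqref{3.2} with $i=k$ are linear
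combinations of these two and of their commutators with power sums.

{\it Case 2: generators at a neighbor $j$ of $k$.\/} Let $n=|c_{kj}|$ and
$\zeta=p_{j,s}$. By \eqref{2.9} and \eqref{2.11}, the entries of $m_k(p)$ which
contain $\zeta$ form a geometric progression with ratio $q_j$ and end terms
\[
m_+=\zeta h_jh_k^{-n},\qquad m_-=\zeta h_j^{-1}h_k^{n}.
\]
Up to a permutation of the list, $T_{j,s}^{\pm1}$ replaces $m_\pm$ by
$q_k^{\pm n}m_\pm$ and fixes the other entries. The matrices $K$, $\sE$ and
$\sF$ are symmetric in the entries of the list. Hence \eqref{3.4c} holds for
$K_k$, with $m_a=m_\pm$ and with $T_{j,s}^{\pm1}$ in place of $T_{m_a}^{\pm n}$.

The coefficient of $T_{j,s}^{-1}$ in $\sF_j^{(k)}[f]$ does not contain the
$k$-th group of variables. In $\sF_j^{(k-1)}[f]$ it has the additional factor
\[
\prod_r\prod_{l=1}^n\big(\zeta-h_jz_rh_k^{n+1-2l}\big)\doteq
\prod_{l=0}^{n-1}A_z(q_k^{-l}m_-/h_k).
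\]
Multiply the first relation in \eqref{3.4c} by the former coefficient and sum
over $s$. We get $K_k\sF_j^{(k)}[f]\doteq Y_n^-K_k$, where now $Y_n^-$ is
obtained by the recursion \eqref{3.3a} from $Y_0^-=\sF_j^{(k-1)}[u^{-n}f]$.

Similarly, the coefficient of $T_{j,s}$ in $\sE_j^{(k-1)}[f]$ does not contain
the $k$-th group of variables. In $\sE_j^{(k)}[f]$ it has the additional factor
\[
\prod_r\prod_{l=1}^n\big(\zeta-y_rh_k^{n+1-2l}/h_j\big)\doteq
\prod_{l=0}^{n-1}A_y(h_kq_k^lm_+).
\]
The second relation in \eqref{3.4c} gives $K_k\sE_j^{(k)}[f]\doteq Y_n^+K_k$,
where $Y_n^+$ is obtained by \eqref{3.3b} from $Y_0^+=\sE_j^{(k-1)}[f]$.

In all cases $X'$ is homogeneous, and its degree is the image of the degree of
$X$ under one linear map, the $k$-th simple reflection. This proves the last
statement.
\end{proof}

\section{Bispectrality}\label{se4}

Let $\sigma_r$ be the $r$-th elementary symmetric polynomial. Start from
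$\sigma_r(p_k)\in\cA^{(k)}$ and apply the substitutions in the proof of
Proposition~\ref{pr3.2} at the vertices $k,k-1,\dots,1$. The result is an
operator of degree zero in $\cA^{(0)}$. We let it act on $z$ and denote it by
$\fL^z_{k,r}$. It shifts only $z_1,\dots,z_k$, and its coefficients are rational
functions of $z$ and $\beta$. The same construction for the reversed order of
the vertices gives operators $\fL^y_{k,r}$, which we let act on $y$.

\begin{Proposition}\label{pr4.1}
For $1\leq k\leq d$ and $1\leq r\leq v_k$ we have
\begin{subequations}\label{4.1}
\begin{align}
\fL^z_{k,r}\Psi(z,y)&=\sigma_r(y_k)\Psi(z,y),\label{4.1a}\\
\fL^y_{k,r}\Psi(z,y)&=\sigma_r(z_k)\Psi(z,y).\label{4.1b}
\end{align}
\end{subequations}
\end{Proposition}

\begin{proof}
The matrix $K_i$ changes only the $i$-th group of variables. Hence all sums in
the product $\mathbf K=K_1\cdots K_d$ are finite, even if difference operators
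are inserted between the factors, and we may regroup freely. At regular points
of $\cV$ we have $\mathbf K(z,y)=\Psi(z,y)\prod_iV(y_i)$. The function
$\sigma_r(p_k)$ commutes with $K_{k+1},\dots,K_d$, so Proposition~\ref{pr3.2}
gives $\mathbf K\,\sigma_r(p_k)=\fL^z_{k,r}\,\mathbf K$. This is \eqref{4.1a}.
Applying it to $\tilde\Psi$ and using the duality \eqref{2.14}, we obtain
\eqref{4.1b}.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{th4.2}
Let $(c_{ij})$ be an indecomposable Cartan matrix of finite or affine type, and
let $v$ satisfy \eqref{2.10}. Then the algebras
\[
\cA_z=\C\big[\fL^z_{k,r}:1\leq k\leq d,\ 1\leq r<v_k\big],\qquad
\cA_y=\C\big[\fL^y_{k,r}:1\leq k\leq d,\ 1\leq r<v_k\big]
\]
are commutative, and the Askey-Wilson function \eqref{2.13} diagonalizes both
of them according to \eqref{4.1}. For generic parameters $\beta$ and $\delta$
the function $\Psi$ is nonzero, and the $\sum_i(v_i-1)$ generators of each
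algebra are algebraically independent.
\end{Theorem}

\begin{proof}
Let $J$ be the set of operators $L=\sum_\nu c_\nu(z,\beta)T^\nu$ of degree zero,
with rational coefficients, such that $L\Psi=0$ on $\cV$. We claim that
$J=\{0\}$. Every $L\in J$ commutes with $\fL^y_{k,1}$, so \eqref{4.1b} gives
\[
L\,\sigma_1(z_k)\Psi=\fL^y_{k,1}L\Psi=0.
\]
Thus $J$ is stable under multiplication by $\sigma_1(z_k)$ on the right, and by
rational functions on the left. Suppose that $L\in J$ is nonzero and has as few
terms as possible. By Lemma~\ref{le2.4} it contains two different shifts $T^\nu$
and $T^{\nu'}$. Choose $k$ such that they differ on the $k$-th group, and let
$g$ be the function obtained by applying $T^\nu$ to $\sigma_1(z_k)$. Then
$L\sigma_1(z_k)-gL$ belongs to $J$ and contains $T^{\nu'}$, but it has fewer
terms than $L$. This contradiction proves the claim.

By \eqref{4.1a}, the commutators of the operators $\fL^z_{k,r}$ lie in $J$, so
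they vanish. For generic $\beta$ and $\delta$ we have $\Psi\neq0$ by
Lemma~\ref{le2.4}. A polynomial relation among the generators of $\cA_z$ then
gives the same relation among the functions $\sigma_r(y_k)$, $r<v_k$. These are
algebraically independent when the products $\pr{y_k}$ are fixed. The statements
for $\cA_y$ follow from \eqref{2.14}.
\end{proof}

\begin{Remark}\label{re4.3}
In the setting of Proposition~\ref{pr2.5} we can pass to the limit in
\eqref{4.1a}. After conjugation by $(q\zeta_1/\al_1,q/(\al_1\zeta_1);q)_\infty$,
the operator $\fL^z_{k,1}$ has the eigenfunctions $P_d(n;x;\al)$, with
eigenvalues
\[
\frac{h^{k+2}\al_0^2}{\al_{k+1}^2}
\Big(q^{-\nu_k}+\frac{\al_{k+1}^2}{\al_0^2}q^{\nu_k-1}\Big).
\]
A $q$-difference operator with rational coefficients is determined by its action
on $\C[x_1,\dots,x_d]$, see the proof of \cite[Proposition 4.5]{I}. Up to a
constant factor and an additive constant, we therefore obtain Iliev's $k$-th
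operator.
\end{Remark}

\section{Orthogonality}\label{se5}

\subsection{The terminating determinant}\label{ss5.1}
For a real vector $e$ we write $|e|$ for the sum of its entries. Let
$\mu\in\R^{2N}$ satisfy
\begin{equation}\label{5.1}
\mu_1<\mu_2\leq\mu_3<\mu_4\leq\dots\leq\mu_{2N-1}<\mu_{2N},\qquad
\mu_{2r}-\mu_{2r-1}\in\Z,
\end{equation}
and put
\[
\Sigma(\mu)=\big\{e\in\R^N:\ \mu_{2r-1}<e_r<\mu_{2r},\ \
e_r-\mu_{2r}\in\tfrac12+\Z\big\}.
\]
For $e,f\in\Sigma(\mu)$ take $z_r=q^{e_r}$, $y_r=q^{f_r}$ and $m_a=q^{\mu_a}$.
Then $W$ is a rational function:
\[
W=\prod_{r=1}^NW_r,\qquad
W_r=\frac{(hz_rt,hy_rt;q)_\infty}{(m_{2r-1}t,m_{2r}t;q)_\infty}
=\frac{(q^{f_r+1/2}t;q)_{\mu_{2r}-f_r-1/2}}
{(q^{\mu_{2r-1}}t;q)_{e_r-\mu_{2r-1}+1/2}}.
\]
The poles of $W_r$ are among the points $t=q^{-x}$ with
$x=\mu_{2r-1},\dots,\mu_{2r}-1$, and these sets are disjoint for different $r$.
In this section $\gamma_r(\varphi)$ denotes the sum of the residues of
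$\varphi(t)\,dt/t$ over the $r$-th set. We write $\phi(e,f;\mu)$ for the
determinant \eqref{2.2} formed with these functionals if $|e|+|f|=|\mu|$, and we
put $\phi=0$ otherwise. It is real and symmetric in $e$ and $f$.

To \emph{truncate} a matrix means to restrict its rows and columns to the pairs
$(e,\mu)$ for which $\mu$ satisfies \eqref{5.1} and $e\in\Sigma(\mu)$.

\begin{Lemma}\label{le5.1}
Equations \eqref{2.7}, and equations \eqref{3.4} with $n=1$, hold with $\phi$ in
place of $\Phi$, provided that every operator in them and in \eqref{2.5} and
\eqref{3.3} is truncated.
\end{Lemma}

\begin{proof}
Add a small number $\varepsilon_r$ to $\mu_{2r-1}$, $\mu_{2r}$, $e_r$ and $f_r$,
so that the $N$ groups lie in different cosets of $\frac12\Z$. All entries of
the truncated matrices are continuous in $\varepsilon$, because the $z_r$, the
$y_r$ and the poles of different $W_r$ stay apart. It is therefore enough to
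treat the perturbed case.

On the whole orbit of the shifts, $W$ is rational. Let $\gamma_r$ be the sum of
the residues over the entire coset $q^{-\mu_{2r}+\Z}$. Properties (i) and (ii)
of Section~\ref{ss2.1} hold. Hence the untruncated equations hold for the
resulting function $\Phi$, which extends $\phi$, in all rows with distinct
$\mu_a$. It remains to show that the terms removed by truncation vanish.

Let $\cO^+$ be the set of points $(e,\mu)$ of the orbit with $e_r<\mu_{2r}$ for
all $r$. Let $\cO^0\subset\cO^+$ be the subset where also $\mu_{2r-1}<e_r$ for
all $r$. Suppose that $(e,\mu)$ and $(f,\mu)$ lie in $\cO^+$, but not both in
$\cO^0$. Then some $W_r$ is a polynomial, so $\gamma_r(t^jW)=0$ for all $j$. At
a balanced point $W$ has degree $-N$, and the residue theorem gives
$\sum_{s=1}^N\gamma_s(t^jW)=0$ for $1\leq j<N$. Thus $\Phi=0$, whether $r<N$ or
$r=N$.

The operators acting on $(z,m)$ are composed of multiplication operators, of
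$T_{m_a}$, of $A_z(m_a/h)T_{m_a}^{-1}$, and of coefficients of $B_z(u)$ and
$C_z(u)$. If one of these has a nonzero entry in position $(p,p')$, then every
inequality $e_r<\mu_b$, $b\in\{2r-1,2r\}$, which holds at $p$ also holds at
$p'$. Indeed, a step which reverses it starts at $z_r=m_b/h$, where $M(z_r)$ and
$A_z(m_b/h)$ vanish. A chain of nonzero entries which starts in $\cO^0$
therefore stays in $\cO^+$, and it cannot return to $\cO^0$ after leaving it. A
chain which leaves $\cO^0$ thus ends at a point where $\Phi=0$.

The same argument applies to $B_y$ and $C_y$ in \eqref{2.7}. The operators to
the right of $K$ in \eqref{3.4} have the same property with $p$ and $p'$
interchanged, since the relevant coefficients vanish at $y_r=hm_b$.
\end{proof}

Put $[x]=q^{-x/2}-q^{x/2}$, and define a positive function on
$\R\setminus\{0\}$ by
\[
\cG(x)=\frac{q^{-x^2/4}}{(q^{x+1/2};q)_\infty}\quad\text{for }x>0,\qquad
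\cG(-x)=\frac1{\cG(x)}.
\]
Then $\cG(x+1)=\big|[x+\frac12]\big|\,\cG(x)$ whenever $x$ and $x+1$ have the
same sign. Let
\begin{equation}\label{5.2}
\begin{aligned}
\varrho(e;\mu)&=q^{\frac{N-1}2\sum_re_r^2}\prod_{r<s}[e_s-e_r]
\prod_{r,a}\cG(e_r-\mu_a),\\
\chi(\mu)&=q^{\frac{N-1}2\sum_a(\mu_a-\frac12)^2}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{le5.2}
The matrix with entries
$\phi(e,f;\mu)\sqrt{\varrho(e;\mu)\varrho(f;\mu)/\chi(\mu)}$, where
$e,f\in\Sigma(\mu)$, is orthogonal.
\end{Lemma}

\begin{proof}
Regard $\phi$ and the truncated operators $B(u)$, $C(u)$ as matrices on
$\Sigma(\mu)$, and $\varrho$ as a diagonal matrix. We must show that
$U=\phi\varrho$ satisfies $U^2=\chi$. By Lemma~\ref{le5.1} we have
$B(u)\phi=\phi B(u)^{\mathsf t}$ and $C(u)\phi=\phi C(u)^{\mathsf t}$.

Suppose that $e$ lies in $\Sigma(\mu)$ and stays there when $e_r$ is increased
by $1$. Exactly $2r-1$ factors of $M(z_r)$ are negative, so
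\[
M(z_r)/z_r=-q^{(|\mu|-N)/2}\,q^{(N-1)e_r}
\prod_a\big|[e_r-\mu_a+\tfrac12]\big|.
\]
Moreover, $\ell_r(u)V(z)$ does not depend on $z_r$, and
\begin{equation}\label{5.3}
V(q^e)=q^{(N-1)|e|/2}\,\mathsf V(e),\qquad\text{where }
\mathsf V(e)=\prod_{r<s}[e_s-e_r].
\end{equation}
These formulas give $\varrho B(u)=\lambda C(u)^{\mathsf t}\varrho$ with
$\lambda=-q^{(N-|\mu|)/2}$. Hence $B(u)U=\lambda UC(u)$ and
$C(u)U=\lambda^{-1}UB(u)$, so $U^2$ commutes with $B(u)$. It also preserves, for
each $s$, the space $H_s$ of functions supported on $|e|=s$.

Let $\mu'=(\mu_{2r-1})_r$ and $\mu''=(\mu_{2r})_r$. The extreme points of
$\Sigma(\mu)$ are $e^-=\mu'+\frac12$ and $e^+=\mu''-\frac12$. On the line
$H_{|e^+|}$ the matrix $U^2$ acts by the scalar
$\phi(e^-,e^+)^2\varrho(e^-)\varrho(e^+)$. For this pair
$W=\prod_r(1-q^{\mu_r'}t)^{-1}$, and Vandermonde's determinant gives
$\phi(e^-,e^+)=\pm1/V(q^{\mu'})$. The factors $\cG$ in
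$\varrho(e^-)\varrho(e^+)$ are indexed by ordered pairs of entries of $\mu$.
Those with equal indices cancel. For $a<b$ the two orders together contribute
$[\mu_b-\mu_a]$ if $a$ and $b$ are odd, $[\mu_b-\mu_a]^{-1}$ if they are even,
and $1$ otherwise. The product of these factors is thus
$\mathsf V(\mu')/\mathsf V(\mu'')$. By \eqref{5.3}, the scalar equals
\[
q^{-(N-1)|\mu'|}\,
q^{\frac{N-1}2\sum_r\left((\mu_r'+\frac12)^2+(\mu_r''-\frac12)^2\right)}
=\chi(\mu).
\]

We now use descending induction on $s$. Let $g\in H_s$ with $s<|e^+|$, and put
$g'=(U^2-\chi)g$. Since $B(u)g\in H_{s+1}$, we have $B(u)g'=0$ for all $u$.
Taking $u=q^{e_r}$ in the row $e$, we see that $g'$ vanishes at each point
obtained from a point of $\Sigma(\mu)$ by lowering one coordinate. These are all
points except $e^+$, so $g'=0$.
\end{proof}

\subsection{Orthogonal systems on minuscule posets}\label{ss5.2}
Let the diagram be of type $A_d$, $D_d$, $E_6$ or $E_7$, let $q_i=q$, and write
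$i\sim j$ for adjacent vertices. To each minuscule weight corresponds a finite
poset $P$ whose elements are colored by the vertices \cite{P,St}. These posets
are the rectangles in type $A$, the shifted staircases and the double-tailed
diamonds in type $D$, and two posets with $16$ and $27$ elements in types $E_6$
and $E_7$. Each is graded, has a least and a greatest element, and contains all
colors.

Adjoin to $P$ a new least element $\hat0$ and a new greatest element $\hat1$. By
an \emph{$i$-neighbor} we mean an element of color $j\sim i$, or one of
$\hat0,\hat1$ if it is joined in the Hasse diagram to an element of color $i$. We
use the following known properties \cite{P,St}.
\begin{itemize}
\item[(P1)] Elements of equal or adjacent colors are comparable. If one element
of $P$ covers another, then their colors are adjacent.
\item[(P2)] Between consecutive elements of color $i$ there are exactly two
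$i$-neighbors. There is exactly one below the first element of color $i$, and
exactly one above the last.
\end{itemize}

Take any such posets $P^1,\dots,P^L$ for the given diagram, with repetitions
allowed, and real numbers $\xi_1<\eta_1<\dots<\xi_L<\eta_L$. A \emph{state} is a
real function $e$ on the disjoint union of the enlarged posets such that
$e(\hat0)=\xi_c$ and $e(\hat1)=\eta_c$ in the $c$-th poset, and
\[
e(x')-e(x)\in\tfrac12+\N_0\qquad\text{whenever $x'$ covers $x$}.
\]
We assume that the finite set $\cS$ of states is not empty. Subtracting $\xi_c$
and half the rank identifies $\cS$ with the set of $L$-tuples of reverse plane
partitions of shapes $P^c$, with a given bound on the entries of each.

Let $e_i=(e_{i,1}<\dots<e_{i,v_i})$ be the values of $e$ on the elements of color
$i$. Let $\mu_i(e)$ be the increasing list of its values on the $i$-neighbors,
and let $b_{i,1},\dots,b_{i,w_i}$ be those of them which come from adjoined
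elements. By (P2), the numbers $v_i$ and $w_i$ satisfy \eqref{2.10}. With
$\beta_{i,a}=q^{b_{i,a}}$, the list $m_i(q^e)$ is $q^{\mu_i(e)}$ up to order.

Since the diagram is bipartite, a saturated chain from an element of color $i$
to an $i$-neighbor has odd length. Together with (P1) and (P2), this shows that
$\mu_i(e)$ satisfies \eqref{5.1} and that
\begin{equation}\label{5.4}
\{e'_i:\ e'\in\cS,\ e'_j=e_j\text{ for }j\neq i\}=\Sigma(\mu_i(e)).
\end{equation}

For $e,f\in\cS$ put $e^{(k)}=(f_1,\dots,f_k,e_{k+1},\dots,e_d)$. In analogy with
\eqref{2.13}, we define
\begin{equation}\label{5.5}
\psi(e,f)=\prod_{k=1}^d\phi\big(e_k,f_k;\mu_k(e^{(k)})\big)
\end{equation}
if all $e^{(k)}$ are states, and $\psi(e,f)=0$ otherwise. The weight is
\begin{equation}\label{5.6}
\rho(e)=q^{Q(e)}\prod_i\prod_{r<s}[e_{i,s}-e_{i,r}]
\prod_{\substack{i<j\\ i\sim j}}\prod_{r,s}\cG(e_{i,r}-e_{j,s})
\prod_{i,r,a}\cG(e_{i,r}-b_{i,a}),
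\end{equation}
where
\[
Q(e)=\sum_i\frac{v_i-1}2\Big(\sum_re_{i,r}^2
-\sum_{\substack{j>i\\ j\sim i}}\sum_s\big(e_{j,s}-\tfrac12\big)^2
-\frac12\sum_a\big(b_{i,a}-\tfrac12\big)^2\Big).
\]
Let $\tilde\rho$ be the weight for the reversed order of the vertices. Both
weights are positive.

In Section~\ref{se4} the operator $\fL^z_{k,r}$ was constructed as a
noncommutative polynomial in the generators of $\cA^{(0)}$. Put $z=q^e$ and
delete from each generator the terms which lead out of $\cS$. We denote the
resulting operator on $\cS$ by $\fL^e_{k,r}$, and we define $\fL^f_{k,r}$ from
$\fL^y_{k,r}$ in the same way. The shifts which occur in these operators belong
to a finite set which depends only on the diagram and on $v$, and not on the
size of $\cS$.

\begin{Theorem}\label{th5.3}
The functions $\psi(\,\cdot\,,f)$, $f\in\cS$, form an orthogonal basis of
functions on $\cS$ with respect to $\rho$. More precisely,
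\begin{subequations}\label{5.7}
\begin{align}
\sum_{e\in\cS}\psi(e,f)\psi(e,f')\rho(e)&=\frac{\delta_{f,f'}}{\tilde\rho(f)},\\
\sum_{f\in\cS}\psi(e,f)\psi(e',f)\tilde\rho(f)&=\frac{\delta_{e,e'}}{\rho(e)}.
\end{align}
\end{subequations}
The operators $\fL^e_{k,r}$ commute with each other, so do the operators
$\fL^f_{k,r}$, and
\begin{equation}\label{5.8}
\fL^e_{k,r}\psi=\sigma_r(q^{f_k})\psi,\qquad
\fL^f_{k,r}\psi=\sigma_r(q^{e_k})\psi.
\end{equation}
\end{Theorem}

\begin{proof}
Partition $\cS$ into classes of states which agree away from the color $k$. By
\eqref{5.4}, each class is a set $\Sigma(\mu)$. Let $O_k$ be the block diagonal
matrix on $\cS$ whose blocks are the matrices of Lemma~\ref{le5.2}. The product
$O_1\cdots O_d$ is orthogonal. Its $(e,f)$ entry is zero unless all $e^{(k)}$
are states. In that case it equals
\[
\psi(e,f)\prod_{k=1}^d
\sqrt{\frac{\varrho(e_k;\mu^{(k)})\varrho(f_k;\mu^{(k)})}{\chi(\mu^{(k)})}},
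\qquad\mu^{(k)}=\mu_k(e^{(k)}).
\]
For adjacent $i<j$, the factor $\cG(f_{i,r}-e_{j,s})$ from $k=i$ cancels the
factor $\cG(e_{j,s}-f_{i,r})$ from $k=j$. The remaining factors give
$\sqrt{\rho(e)\tilde\rho(f)}$. This proves \eqref{5.7}.

Next, define matrices $K_k$ on $\cS$ by \eqref{3.6}, with $\phi$ in place of
$\Phi$. Consider one entry of any of the relations $K_kX=X'K_k$ for generators
in the proof of Proposition~\ref{pr3.2}. Its row and its column are states
which, away from the color $k$, differ by at most one unit in one coordinate.
The corresponding lists $\mu_k$ both satisfy \eqref{5.1} and differ in at most
one entry. All intermediate states agree with the row or with the column away
from the color $k$. By \eqref{5.4}, summation over them is summation over the
sets $\Sigma(\mu)$ for these two lists. The proof of Proposition~\ref{pr3.2}
therefore applies on $\cS$, with Lemma~\ref{le5.1} in place of
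Lemma~\ref{le3.1}.

As in Proposition~\ref{pr4.1}, we obtain the first equation in \eqref{5.8}.
Reversing the order of the vertices interchanges $e$ and $f$ in \eqref{5.5},
which gives the second. The matrix $\psi$ is invertible by \eqref{5.7}, so
\eqref{5.8} implies that each family of operators is commutative.
\end{proof}

\begin{Remark}\label{re5.4}
The sums $|e_i|$ and $|f_i|$ determine each other when $\psi(e,f)\neq0$. Hence
\eqref{5.7} splits into orthogonality relations in $\sum_i(v_i-1)$ discrete
variables. A single poset gives systems in $10$ variables for $E_6$ and in $20$
variables for $E_7$. Two chains colored in opposite directions give the case
$A_d$, $v=(2,\dots,2)$, in which the factors of $\psi$ are the balanced
${}_4\phi_3$ series of Proposition~\ref{pr2.5}. The matrices $O_k$ are
involutions which change the entries of one color. They may be viewed as linear
analogs of the toggles of reverse plane partitions studied in \cite{GPT,RSh}.
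\end{Remark}

\end{document}
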